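# A short proof of Kelmer's strong multiplicity one theorems for compact hyperbolic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelmer proved that two compact quotients of a rank one symmetric space are isospectral if their eigenvalue multiplicities, or their length multiplicities, differ sufficiently little. We deduce both statements from Selberg's trace formula and textbook facts about characters, using two short lemmas on series of exponentials. The proof is the same for all rank one groups and uses no zeta functions. For lengths it gives a stronger result.

## 1. Results

Let $G=KAN$ be a connected semisimple Lie group with finite centre and real rank one. Let $M$ be the centralizer of $A=\{a_t\}$ in $K$. Write $\mathfrak n=\mathfrak n_1\oplus\mathfrak n_2$, where $\mathfrak n_1\ne0$ and $\operatorname{Ad}(a_t)=e^{jt}$ on $\mathfrak n_j$. Put $\rho=\frac12\dim\mathfrak n_1+\dim\mathfrak n_2$, and scale the metric on $G/K$ so that $t\mapsto a_tK$ has unit speed. For $\sigma\in\hat M$ and $\nu\in\mathbb C$, let $\pi_{\sigma,\nu}$ be the principal series representation, unitary for $\nu\in i\mathbb R$.

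For a torsion-free uniform lattice $\Gamma\subset G$, let $n(\pi)$ be the multiplicity of $\pi$ in $L^2(\Gamma\backslash G)$. Thus $n(\pi_{1,ir})$ is the multiplicity of the Laplace eigenvalue $\rho^2+r^2$ on $\Gamma\backslash G/K$. Let $P(T)$ count the oriented primitive closed geodesics of length at most $T$.

Fix two such lattices $\Gamma_1,\Gamma_2$. The symbol $\Delta$ denotes the value of a quantity for $\Gamma_1$ minus its value for $\Gamma_2$. Call $\sigma\in\hat M$ *good* if
$$\sum_{r\in\mathbb R,\ |r|\le T}|\Delta n(\pi_{\sigma,ir})|=o(T).$$

**Theorem A.**

1. *If the trivial representation of $M$ is good, the two manifolds have the same Laplace spectrum.*
2. *If every $\sigma$ outside a finite set $\mathfrak B\subset\hat M$ is good, then $L^2(\Gamma_1\backslash G)\cong L^2(\Gamma_2\backslash G)$. Here $\mathfrak B=\emptyset$ if $M$ is finite.*

**Theorem B.** *If $\Delta P(T)=o(e^{\rho T}/T)$, the two manifolds have the same Laplace spectrum.*

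These contain the main results of Kelmer's paper [K1]. Theorem A is his Theorem 1. The proviso for finite $M$ concerns only surfaces and is implicit there, since $\mathfrak B=\hat M$ would make the hypothesis empty. His Theorem 2 assumes that the total variation of $\Delta P$ on $[0,T]$ is $O(e^{\alpha T})$ for some $\alpha<\rho$. Theorem B allows cancellation and reaches the exponent $\rho$.

The argument also strengthens his Theorem 3 in the same way.

**Theorem C.** *Let $\dim G/K$ be even. Put $\alpha_0=\frac12$ if $G/K$ is real hyperbolic, and $\alpha_0=1$ otherwise. If $\Delta P(T)=o(e^{\alpha_0T}/T)$, then $\Delta P\equiv0$.*

We do not treat the complementary Theorems 4 and 5 of [K1].

**Earlier proofs.** Finite exceptional sets were treated by Elstrodt, Grunewald and Mennicke [EGM] and by Bhagwat and Rajan [BR1, BR2]. See [PS] for a recent heat kernel argument for finitely many exceptional eigenvalues.

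Kelmer starts from the trace formulas of Sarnak and Wakayama [SW]. These involve Plancherel measures, discrete series corrections, and separate even and odd cases. He also uses the Weyl law for the principal series. For lengths he derives an alternating trace formula group by group, and then proves a cancellation among the complementary series.

The shortest previous argument for lengths that I know is in [K2, proof of Theorem 2]. It treats real hyperbolic manifolds by comparing Ruelle zeta functions, following [BR2]. That argument is brief because it quotes the factorization into twisted Selberg zeta functions, together with their meromorphic continuation and their divisors (see [F, BO] for compact quotients). The divisors are in turn obtained from the full twisted trace formulas.

**What is new.** We show that much less information suffices. We use the twisted trace formula only on the half-line $t>0$, where it has no identity term. About the representations outside the unitary principal series, we need only that they contribute real exponents that are bounded above. Their contributions are never computed, counted or cancelled: Lemma 3 suppresses them all at once by taking convolution powers of one test function.

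We prove this weak formula in §5. No use is made of [SW], the classification of the unitary dual, a Weyl law, or analytic continuation. The weaker hypotheses in Theorems B and C also appear to be new.

**Borrowed ideas.** Lemma 2 is Wiener's test for atoms, which Kelmer uses too. Expansion (1) is the one behind Fried's factorization [F]. The test functions in §5 come from the Lefschetz formula of Juhl and Deitmar [J, D]; we replace its $\mathfrak n$-cohomology by Harish-Chandra's differential equations. Convolution powers as test functions are familiar from Turán's power sum method.

## 2. Measures carried by the lengths

Let $A^+=\{a_t:t>0\}$. Give $A$ the measure $dt$ and $M$ total mass one. The group $M$ is connected modulo the centre of $G$.

Each $\gamma\neq1$ in $\Gamma$ is conjugate in $G$ to some $h_\gamma=m_\gamma a_{\ell_\gamma}\in MA^+$, and is a positive power of a primitive element $\gamma_0$. For $t>0$ put
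$$D(ma_t)=e^{\rho t}\det\big(1-\operatorname{Ad}(ma_t)^{-1}|\mathfrak n\big)=\sum_{k=0}^{2\rho}\eta_k(m)e^{(\rho-k)t},\tag{1}$$
where
$$\sum_k\eta_k(m)x^k=\det\big(1-x\operatorname{Ad}(m)^{-1}|\mathfrak n_1\big)\det\big(1-x^2\operatorname{Ad}(m)^{-1}|\mathfrak n_2\big).$$
Since $\det(1-xR)=\sum_p(-x)^p\operatorname{tr}\Lambda^pR$, each $\eta_k$ is a real-valued virtual character of $M$, and $\eta_0=1$.

For a virtual character $\chi$ of $M$, define a measure on $(0,\infty)$ by
$$\mu_\chi=\sum_{[\gamma]\ne1}\frac{\ell_{\gamma_0}\overline{\chi(m_\gamma)}}{D(h_\gamma)}\,\delta_{\ell_\gamma}.$$
The sum is over the conjugacy classes of $\Gamma$ and is locally finite. We write $\mu_\sigma$ when $\chi$ is the character $\chi_\sigma$ of $\sigma$. By (1),
$$\Psi:=\sum_{[\gamma]\ne1}\ell_{\gamma_0}\delta_{\ell_\gamma}=\sum_{k=0}^{2\rho}e^{(\rho-k)t}\mu_{\eta_k}.\tag{2}$$

We quote Selberg's trace formula in two classical forms [W, Ga]. First, for $f\in C_c^\infty(G)$,
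$$\sum_{\pi\in\hat G}n(\pi)\operatorname{tr}\pi(f)=\operatorname{vol}(\Gamma\backslash G)f(1)+\sum_{[\gamma]\ne1}\ell_{\gamma_0}O_f(h_\gamma),\qquad O_f(h)=\int_{G/A}f(xhx^{-1})\,dx.\tag{3}$$
The left side converges absolutely. As a functional of $f$ it determines the multiplicities, by the linear independence of characters.

Second, the Laplace eigenvalues $\lambda_j$ satisfy, for $s>0$,
$$\sum_je^{-s\lambda_j}=\operatorname{vol}(\Gamma\backslash G)\int_0^\infty e^{-s\lambda}\,d\omega(\lambda)+\frac{e^{-\rho^2s}}{\sqrt{4\pi s}}\int e^{-t^2/4s}\,d\mu_1(t).$$
Here $\omega$ is a nonzero absolutely continuous measure independent of $\Gamma$. If $\Delta\mu_1=0$, uniqueness of Laplace transforms shows that the discrete measure $\Delta\sum_j\delta_{\lambda_j}$ equals $(\Delta\operatorname{vol})\,\omega$. Both must then vanish. This is the observation of Huber and Gangolli:
$$\Delta\mu_1=0\quad\Longrightarrow\quad\text{the Laplace spectra and the volumes agree.}\tag{4}$$

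For a test function $g\in C_c^\infty(0,\infty)$ put $\hat g(z)=\int g(t)e^{zt}dt$. We call a distribution $u$ on $(0,\infty)$ an *exponential series*, and write $u=\sum c(z)e^{zt}$, if
$$\langle u,g\rangle=\sum_z c(z)\hat g(z)$$
for every test function $g$. The sum is over a countable set of complex exponents and must converge absolutely. Such a series can be differentiated, or multiplied by $e^{-kt}$, term by term. Testing on a narrow bump shows that $\sum_{|r|\le T}|c(ir)|$ is finite for each $T$. We write $\partial=d/dt$.

**Proposition 1.** *For each $\sigma\in\hat M$, the derivative $\mu_\sigma'$ is an exponential series with exponents in $i\mathbb R\cup(-\infty,\rho]$. For real $r\ne0$, the coefficient of $e^{irt}$ is $ir\,n(\pi_{\sigma,ir})$.*

The proof is in §5. Taking the derivative avoids any discussion of exponents near $0$.

## 3. Two lemmas on exponential series

**Lemma 2.** *Let $\mu$ be a measure on $(0,\infty)$ with locally finite support. Suppose that $\mu'=\sum c(z)e^{zt}$ with exponents in $\mathbb R\cup i\mathbb R$, and that*
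$$C(T):=\sum_{0<|r|\le T}|c(ir)|=o(T^2).$$
*Then $\mu=0$.*

*Proof.* Fix $\ell>0$ and $g\in C_c^\infty(-1,1)$ with $g'(0)=-1$. Put $g_\varepsilon(t)=\varepsilon g((t-\ell)/\varepsilon)$. For small $\varepsilon$,
$$\mu(\{\ell\})=\langle\mu',g_\varepsilon\rangle=\sum c(z)\hat g_\varepsilon(z).$$
The real exponents contribute $O(\varepsilon)$, because $|g_\varepsilon|\le\varepsilon g_*$ for a fixed test function $g_*\ge0$. The other exponents contribute at most a constant times
$$\varepsilon^2\sum_{r\ne0}\frac{|c(ir)|}{(1+\varepsilon|r|)^3}=3\int_0^\infty\frac{\varepsilon^2C(y/\varepsilon)}{(1+y)^4}\,dy.$$
This tends to $0$ by dominated convergence. ∎

Say that a distribution $u$ *decays* if $\langle u,g(\cdot-T)\rangle\to0$ as $T\to+\infty$ for every test function $g$. Derivatives of a decaying distribution also decay.

**Lemma 3.** *Let $u=\sum c(z)e^{zt}$ have exponents in $\{\operatorname{Re}z\le0\}\cup[0,\rho]$. If $u$ decays, then $c(ir)=0$ for all real $r$ with $|r|$ sufficiently large.*

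*Proof.* Fix $b\in C_c^\infty(1,2)$ with $b\ge0$ and $\int b=1$. Put $g(t)=b(t)e^{-irt}$. Then $\hat g(ir)=1$, and $|\hat g(z)|<1$ for every other $z$ with $\operatorname{Re}z\le0$. For large $|r|$, integration by parts gives $|\hat g|<1$ on $[0,\rho]$ as well. By dominated convergence, the convolution powers of $g$ satisfy
$$\langle u,g^{*q}\rangle=\sum c(z)\hat g(z)^q\longrightarrow c(ir)\qquad(q\to\infty).$$
On the other hand, $g^{*q}$ is supported in $[q,2q]$ and has $L^1$ norm at most $1$. Hence
$$\langle u,g^{*(q+1)}\rangle=\int g^{*q}(T)\,\langle u,g(\cdot-T)\rangle\,dT\longrightarrow0.\qquad∎$$

## 4. Proofs of the theorems

**Proof of Theorem A.** By Proposition 1 and Lemma 2, $\Delta\mu_\sigma=0$ for every good $\sigma$. Part 1 now follows from (4).

For part 2, fix $\ell>0$. For each class $[\gamma]$ of length $\ell$, spread the mass $\ell_{\gamma_0}/D(h_\gamma)$ uniformly over the conjugacy class of $m_\gamma$ in $M$. Let $\kappa_\ell$ be the sum of these measures. Then
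$$\int_M\overline{\chi_\sigma}\,d\Delta\kappa_\ell=\Delta\mu_\sigma(\{\ell\})=0\qquad(\sigma\notin\mathfrak B).$$
By the Peter–Weyl theorem, $\Delta\kappa_\ell$ is a linear combination of the measures $\chi_\sigma\,dm$ with $\sigma\in\mathfrak B$. It is also carried by finitely many conjugacy classes, and these are null sets when $M$ is infinite. When $M$ is finite, $\mathfrak B$ is empty. In both cases $\Delta\kappa_\ell=0$.

In particular $\Delta\mu_1=0$, so the volumes agree by (4). The right side of (3) depends only on the volume and the measures $\kappa_\ell$. It is therefore the same for both lattices, and all multiplicities agree. ∎

**Lemma 4.** *Let $\chi_0,\dots,\chi_p$ be virtual characters of $M$. If $u=\sum_{k=0}^pe^{-kt}\Delta\mu_{\chi_k}$ decays, then $\Delta\mu_{\chi_0}=0$.*

*Proof.* Write $\Delta\mu'_{\chi_0}=\sum c(z)e^{zt}$ by Proposition 1. Since $(\partial+k)(e^{-kt}\mu)=e^{-kt}\mu'$, the same proposition shows that
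$$\partial(\partial+1)\cdots(\partial+p)u$$
satisfies the hypotheses of Lemma 3. Its nonzero purely imaginary exponents come only from $k=0$, with coefficients $(ir+1)\cdots(ir+p)\,c(ir)$. So $c(ir)=0$ for large $|r|$, and Lemma 2 applies. ∎

**Proof of Theorem B.** For any $\beta>0$ we have
$$\Delta P(T)=o(e^{\beta T}/T)\quad\Longrightarrow\quad e^{-\beta t}\Delta\Psi\ \text{decays}.\tag{5}$$
Indeed, partial summation gives $\vartheta(T):=\int_0^Tt\,d\Delta P(t)=o(e^{\beta T})$. Since $\vartheta$ vanishes near $0$,
$$\psi(T):=\Delta\Psi((0,T])=\sum_{j\ge1}\vartheta(T/j)=\vartheta(T)+O(Te^{\beta T/2})=o(e^{\beta T}).$$
Thus $e^{-\beta t}\Delta\Psi=(\partial+\beta)(e^{-\beta t}\psi)$ decays.

Take $\beta=\rho$. By (2), $\sum_ke^{-kt}\Delta\mu_{\eta_k}$ decays. As $\eta_0=1$, Lemma 4 gives $\Delta\mu_1=0$. Now apply (4). ∎

**Proof of Theorem C.** Every integer $k<\rho$ satisfies $\rho-k\ge\alpha_0$, so $e^{-(\rho-k)t}\Delta\Psi$ decays by (5). Induction on $k$, using (2) and Lemma 4, gives $\Delta\mu_{\eta_k}=0$ for $0\le k<\rho$.

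For $R\in SO(d)$ we have $x^d\det(1-x^{-1}R)=(-1)^d\det(1-xR)$. Apply this on $\mathfrak n_1$ and $\mathfrak n_2$. Since $\dim\mathfrak n$ is odd, we get $\eta_{2\rho-k}=-\eta_k$. In particular, $\eta_\rho=0$ if $\rho$ is an integer.

Hence all $\Delta\mu_{\eta_k}$ vanish, and $\Delta\Psi=0$. A first jump of $\Delta P$ would be an atom of $\Delta\Psi$, so $\Delta P\equiv0$. ∎

## 5. Proof of Proposition 1

Let $G^+$ be the open set of conjugates of elements of $MA^+$, and let $w$ be the nontrivial element of the Weyl group of $A$. We use the following textbook facts (see [Kn, Chapters VII, VIII, X] and [Wa]).

**(a)** The characters $\Theta_\pi$ of irreducible unitary representations and of principal series are locally integrable class functions. For $f\in C_c^\infty(G^+)$, Weyl's integration formula $\int_Gf=\int_{MA^+}D^2O_f$ therefore gives
$$\operatorname{tr}\pi(f)=\int_{MA^+}D^2\,\Theta_\pi\,O_f.$$

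**(b)** The representations $\pi_{\tau,\nu}$ and $\pi_{w\tau,-\nu}$ have the same character $\Theta$, and on $MA^+$
$$(D\Theta)(ma_t)=\chi_\tau(m)e^{\nu t}+\chi_{w\tau}(m)e^{-\nu t}.$$

**(c)** The centre $\mathcal Z$ of the enveloping algebra acts on $\pi_{\tau,\nu}$ by polynomials in $\nu$. The normalized Casimir element acts by $\nu^2$ plus a real constant depending on $\tau$. The infinitesimal character is real (its parameter lies in the real span of the roots) exactly when $\nu$ is real.

**(d)** Every $\pi\in\hat G$ is infinitesimally equivalent to a subquotient of some $\pi_{\tau,\nu}$ (Harish-Chandra). For real $r\ne0$, the representation $\pi_{\tau,ir}$ is irreducible (Bruhat).

**Step 1: the test functions.** In left trivializations, the map $(x,h)\mapsto xhx^{-1}$ from $G\times MA^+$ to $G^+$ has differential
$$(U,V)\longmapsto\operatorname{Ad}(x)\big((\operatorname{Ad}(h)^{-1}-1)U+V\big).\tag{6}$$
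It is a submersion, because $\operatorname{Ad}(h)^{-1}-1$ is invertible on $\mathfrak q=\mathfrak n\oplus\bar{\mathfrak n}$. An element of $G^+$ determines its oriented axis, so the fibres are the sets $\{(xy,y^{-1}hy):y\in MA\}$.

Fix $\varphi\in C_c^\infty(G/MA)$ with $\int_{G/A}\varphi=1$. For each test function $g$ we may thus define $f_g\in C_c^\infty(G^+)$ by
$$f_g(xhx^{-1})=\varphi(x)\,\frac{\overline{\chi_\sigma(m)}\,g(t)}{D(h)},\qquad h=ma_t.$$
Then $f_g(1)=0$ and $O_{f_g}=\overline{\chi_\sigma}\,g/D$. So (3) and (a) give the absolutely convergent expansion
$$\langle\mu_\sigma,g\rangle=\sum_\pi n(\pi)\langle\theta_\pi,g\rangle,\qquad\theta_\pi(t)=\int_M\overline{\chi_\sigma(m)}\,(D\Theta_\pi)(ma_t)\,dm,\tag{7}$$
in which $\langle\theta_\pi,g\rangle=\operatorname{tr}\pi(f_g)$.

**Step 2: a differential equation.** If $f\in C_c^\infty(G^+)$ has trace zero in every principal series, then it has trace zero in every $\pi\in\hat G$. Indeed, by (a) and (b), $\operatorname{tr}\pi_{\tau,\nu}(f)$ is the two-sided Laplace transform of a compactly supported function whose value at $t>0$ is $\int_M\chi_\tau(m)(DO_f)(ma_t)\,dm$. If these functions vanish for all $\tau$, the class function $O_f$ vanishes, and (a) applies.

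Let $Z\in\mathcal Z$ act on $\pi_{\sigma,\nu}$, and hence on $\pi_{w\sigma,-\nu}$, by $p_Z(\nu)$. Let $Z*f$ be the derivative of $f$ for which $\pi(Z*f)=\pi(Z)\pi(f)$. By (b),
$$\operatorname{tr}\pi_{\tau,\nu}(f_g)=\delta_{\tau,\sigma}\,\hat g(\nu)+\delta_{w\tau,\sigma}\,\hat g(-\nu).$$
So $Z*f_g-f_{p_Z(-\partial)g}$ has trace zero in every principal series, and therefore in every $\pi\in\hat G$. This says that
$$p_Z(\partial)\theta_\pi=\pi(Z)\theta_\pi.\tag{8}$$
The Casimir element acts on a unitary $\pi$ by a real scalar. By (c) and (8),
$$\theta_\pi''=\nu_\pi^2\,\theta_\pi\qquad\text{for some }\nu_\pi\in\mathbb R\cup i\mathbb R.\tag{9}$$

**Step 3: the imaginary exponents.** Suppose that $e^{irt}$ occurs in $\theta_\pi$, with $r\ne0$ real. By (8), $\pi$ has the infinitesimal character of $\pi_{\sigma,ir}$. By (c) and (d), $\pi$ is then a subquotient of some $\pi_{\tau,\nu}$ with $\nu\notin\mathbb R$ and $\nu^2\in\mathbb R$. That representation is irreducible, so it is equivalent to $\pi$. Now (b) shows that $\pi\cong\pi_{\sigma,ir}$. For this representation the coefficient of $e^{irt}$ in $\theta_\pi$ is $1$, again by (b).

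**Step 4: the real exponents are at most $\rho$.** Let $L$ be the sum of the squares of a basis of left-invariant vector fields, and let $d=\dim G$. By ellipticity, $(1-L)^{-d}$ is of trace class on $L^2(\Gamma\backslash G)$. Hence, whenever $n(\pi)>0$,
$$|\operatorname{tr}\pi(f)|\le C_\Gamma\,\|(1-L)^df\|_{L^1(G)}.\tag{10}$$

We apply this to $f_{g(\cdot-T)}$ with $T\ge1$. By (6), a left-invariant field $X$ lifts to the field
$$\big((\operatorname{Ad}(h)^{-1}-1)^{-1}Y_{\mathfrak q},\ Y_{\mathfrak m\oplus\mathfrak a}\big),\qquad Y=\operatorname{Ad}(x)^{-1}X,$$
where subscripts denote components. The operator $(\operatorname{Ad}(h)^{-1}-1)^{-1}$ on $\mathfrak q$ and the function $e^{\rho t}/D(h)$ are smooth functions of $(m,e^{-t})\in M\times[0,1)$. They are thus bounded, with all their derivatives, for $t\ge1$.

On the support of $f_{g(\cdot-T)}$ we may take $x$ in a fixed compact set, and $t=T+O(1)$. Each left-invariant derivative of $f_{g(\cdot-T)}$, of any fixed order, is therefore $O(e^{-\rho T})$. By Weyl's formula the support has volume $O(e^{2\rho T})$. Now (10) gives
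$$\langle\theta_\pi,g(\cdot-T)\rangle=O(e^{\rho T}),$$
so no exponent greater than $\rho$ occurs in $\theta_\pi$.

**Step 5: summation.** By (9), $\theta_\pi^\pm=\frac12(\theta_\pi'\pm\nu_\pi\theta_\pi)$ is a multiple of $e^{\pm\nu_\pi t}$, and $\theta_\pi'=\theta_\pi^++\theta_\pi^-$. Since $|\nu_\pi|\le1+|\nu_\pi|^2$, equation (9) also gives
$$|\langle\theta_\pi^\pm,g\rangle|\le|\langle\theta_\pi,g\rangle|+|\langle\theta_\pi,g'\rangle|+|\langle\theta_\pi,g''\rangle|.$$
The right side is summable with weights $n(\pi)$, by (7). Thus
$$\mu_\sigma'=\sum_\pi n(\pi)(\theta_\pi^++\theta_\pi^-)$$
is an exponential series. By Steps 2–4, its exponents and coefficients are as stated. ∎
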